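# Phase shift analysis of PT-symmetric multispecies Calogero models and rigidity of fractional statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N\ge3$ impenetrable particles on a line, with arbitrary masses, arbitrary two- and three-body inverse-square couplings, and a nonhermitian PT invariant momentum dependent interaction. Under a stability condition we prove that three properties are equivalent: scattering is nondiffractive in every ordering; the confined spectrum obeys exclusion statistics in every ordering; the model is gauge equivalent to the Calogero model with equal masses and couplings. The exchange and exclusion parameters then coincide. This also corrects an earlier claim that a PT invariant interaction separates them.

## 1. Introduction

Particles on a line with inverse-square forces realize fractional statistics in two ways. Put $x_{jk}=x_j-x_k$ and $N_2=N(N-1)/2$. The Calogero Hamiltonian [1]

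$$H_\nu=-\frac12\sum_j\partial_j^2+\sum_{j<k}\frac{\nu(\nu-1)}{x_{jk}^2}\tag{1.1}$$

has, in a harmonic trap of frequency $\omega$, the levels

$$E=\omega\Big(\frac N2+\nu N_2+\sum_j n_j\Big),\qquad 0\le n_1\le\dots\le n_N .\tag{1.2}$$

This shifted bosonic spectrum makes $\nu$ an exclusion statistics parameter [2,3]. Without the trap, scattering reverses the order of the momenta and multiplies the wave by $e^{-i\pi\nu N_2}$. This makes $\nu$ an exchange statistics parameter [3].

Basu-Mallick and Kundu [4] added the PT invariant term $\delta\sum_{j\ne k}x_{jk}^{-1}\partial_j$ to the model with pair coupling $g$. The wave functions then vanish like $x_{jk}^{\nu'}$, where $g=\nu'^2-\nu'(1+2\delta)$, and the exclusion parameter is $\tilde\nu=\nu'-\delta$. Basu-Mallick, Bhattacharyya and Mandal [5] constructed the scattering states and concluded that the exchange parameter is $\nu'$. That conclusion also appears in [6]. It is quoted by Fring [7], who showed that the extension is a Calogero model with shifted momenta and coupling.

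These works start from a solvable model. Here we ask which models have either kind of statistics at all. We study

$$H=-\sum_j\frac{\partial_j^2}{2m_j}+\sum_{j<k}\frac{g_{jk}}{x_{jk}^2}+\sum_{j\ne k}\frac{\delta_{jk}}{m_jx_{jk}}\partial_j+\sum_j\sum_{\substack{k<l\\k,l\ne j}}\frac{\kappa_{j,kl}}{x_{jk}x_{jl}},\tag{1.3}$$

with $m_j>0$, real couplings and $\delta_{jk}=\delta_{kj}$. This family is PT invariant. It contains the model of [5], the multispecies model of [8] and the truncated models of [9]. Conjugation by $G=\prod_{j<k}|x_{jk}|^{\delta_{jk}}$ removes the first order term and leaves a real potential $V$, given in eq. (2.1).

Each ordering of the particles defines a *sector*, with Friedrichs boundary conditions. We call a sector *nondiffractive* if the outgoing momenta commute with the incoming ones, which is necessary for an exchange parameter to exist. We say that it has *exclusion statistics* if its spectrum in the trap $\frac12\omega^2\sum m_jx_j^2$ is (1.2), with multiplicities, for some real $\nu$. Our main result is the following.

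*Let $N\ge3$ and let every sector satisfy the stability condition (2.4). Then the following are equivalent.*

*(a) Every sector is nondiffractive.*

*(b) Every sector has exclusion statistics.*

*(c) All masses have a common value $m$, and $V=m^{-1}\nu(\nu-1)\sum_{j<k}x_{jk}^{-2}$ with $\nu>\frac12$.*

*In that case the exchange and exclusion parameters both equal $\nu$. If the masses are equal, a single stable nondiffractive sector already implies (c).*

The closest results known to us are these. Plakhov and Stepin [10] showed that classical "triangular" scattering, the analogue of (a), forces the masses to define a Coxeter chamber. Harshman et al. [11] solved the trapped hard-core problem for such masses. Taniguchi [12] derived equality of generic pair couplings from the assumed existence of a commuting differential operator. We assume neither an extra integral of motion nor generic couplings, and we determine the masses and the whole potential from the quantum scattering or the spectrum alone.

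In Sec. 2 we review the scattering states and correct the phase shift of [5]. In Sec. 3 we compute the phase shift of fast wave packets. Secs. 4 and 5 use it to prove (a)⇒(c) and (b)⇒(c). Sec. 6 contains consequences and limitations.

## 2. Scattering states of the extended models

We remove the centre of mass and use the metric $\sum m_jdx_j^2$ on the relative space, of dimension $d=N-1$. The first order term of (1.3) is then $\nabla\log G\cdot\nabla$. As in [7,8], conjugation replaces it by $\frac12|\nabla\log G|^2-\frac12\nabla^2\log G$. Thus $h=G^{-1}HG=-\frac12\nabla^2+V$, where

$$V=\sum_{j<k}\frac{a_{jk}}{x_{jk}^2}+V_3,\qquad V_3=\sum_j\sum_{\substack{k<l\\k,l\ne j}}\frac{\kappa_{j,kl}+\delta_{jk}\delta_{jl}/m_j}{x_{jk}x_{jl}},\tag{2.1}$$

and $a_{jk}=g_{jk}+\frac12(m_j^{-1}+m_k^{-1})\delta_{jk}(\delta_{jk}+1)$. The only linear relations among these terms are

$$\frac1{x_{jk}x_{jl}}+\frac1{x_{kj}x_{kl}}+\frac1{x_{lj}x_{lk}}=0.\tag{2.2}$$

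So there is a unique expansion

$$V_3=\sum_{j<k<l}\frac1{x_{jl}}\Big(\frac{b_{jkl}}{x_{jk}}+\frac{b'_{jkl}}{x_{kl}}\Big).\tag{2.3}$$

Label the particles so that the sector is the cone $C=\{x_1>\dots>x_N\}$. We call it *stable* if, for some $\epsilon_0>0$,

$$\langle\varphi,h\varphi\rangle\ge\epsilon_0\|\nabla\varphi\|^2\qquad\text{for all }\varphi\in C_c^\infty(C).\tag{2.4}$$

This holds if $V\ge0$, and by Hardy's inequality it is an open condition on the couplings. It also holds for (1.1) with $\nu>\frac12$, because $H_{1/2}\ge0$. The Friedrichs extension of $h$ has form domain $H_0^1(C)$. It makes $H$ self-adjoint in $L^2(C,G^{-2}dx)$.

Separation of variables on a cone is standard [13]. Let $r=|x|$, let $\Omega$ be the part of the unit sphere in $C$, and put

$$B=\Big(-\nabla_\Omega^2+2V|_\Omega+\tfrac{(d-2)^2}4\Big)^{1/2},\qquad\Lambda=B-\tfrac{d-2}2 .$$

Testing (2.4) on $r^{1-d/2}\chi(T^{-1}\log r)Y(x/r)$ and letting $T\to\infty$ gives $B^2\ge-2\epsilon_0\nabla_\Omega^2$. Hence $B$ has positive discrete spectrum. If $BY=\mu Y$, the scattering states of $h$ are $r^{1-d/2}J_\mu(pr)Y$.

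Let $\mathcal H$ be the unitary Hankel transform, of order $\mu$ in each channel. Let $D_t\varphi(x)=|t|^{-d/2}\varphi(x/|t|)$. Weber's integral gives

$$e^{-ith}=e^{ir^2/2t}\,D_t\,e^{\mp i\pi(B+1)/2}\,\mathcal H\,e^{ir^2/2t},\qquad\pm t>0 .$$

The last factor tends strongly to $1$ as $|t|\to\infty$. For $h_0=-\frac12\nabla^2$ on the whole space, $e^{-ith_0}\psi$ is asymptotic to $e^{\mp i\pi d/4}e^{ir^2/2t}|t|^{-d/2}\hat\psi(x/t)$. Comparing the two formulas, every state has free asymptotes $\psi_{\rm in}$ and $\psi_{\rm out}$, with momenta in $-C$ and $C$ respectively. They are related by

$$\hat\psi_{\rm out}=S\,[\hat\psi_{\rm in}(-\,\cdot\,)],\qquad S=e^{-i\pi\Lambda}.\tag{2.5}$$

In the trap, the radial and centre of mass oscillators give (compare [14])

$$E=\omega\Big(\frac N2+\lambda+2n_r+n_c\Big),\qquad\lambda\in\operatorname{spec}\Lambda,\quad n_r,n_c=0,1,\dots\tag{2.6}$$

In case (c), a complete set of angular eigenfunctions is $\prod_{j<k}x_{jk}^\nu\,P_{n,q}$, where $P_{n,q}$ are Calogero's symmetric homogeneous polynomials of degree $n$ [1]. They have $\lambda=\nu N_2+n$, and parity $(-1)^n$ under

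$$R_0x=(-x_N,\dots,-x_1).$$

Therefore $SY=e^{-i\pi\nu N_2}\,Y\circ R_0$. Together with (1.2), this is the known implication (c)⇒(a),(b), with both parameters equal to $\nu$.

For the model of [5], eq. (2.1) gives $h=H_{\tilde\nu}$. Its exchange parameter is therefore $\tilde\nu$, not $\nu'$. The same follows from the individual partial waves of [5] for any real $\tilde\nu$. Their ratio of outgoing to incoming amplitude is $e^{-i\pi(\mu+1/2)}$ with $\mu=\frac{N-3}2+\tilde\nu N_2+n$, and it depends on the couplings only through $\tilde\nu$.

The extra phase $\pi\delta N_2$ in [5] arises from matching to a plane wave without the factor $G$, and then continuing the resulting normalization $p^{\delta N_2}$ to $-p$. As a check, take $g=-\delta(1+\delta)$ and $\nu'=1+\delta$. Then $G\det(e^{ip_jx_k})$ is an exact solution, and its reversed wave has relative coefficient $(-1)^{N_2}$ for every $\delta$.

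## 3. Scattering phase shift of fast wave packets

For general couplings the spectrum of $\Lambda$ is unknown. We therefore probe $S$ with fast packets, following the idea of Enss and Weder [15]. The new difficulty is that the packets must reflect from walls on which $V$ is singular.

Near a point lying on exactly one wall of $C$, let $s$ be the distance to that wall and $x'$ the projection onto it. Then

$$V=\frac{\nu(\nu-1)}{2s^2}+\frac{c(x')}s+O(1).\tag{3.1}$$

Here $\nu$ depends on the wall. Stability and the sharpness of Hardy's constant give $\nu(\nu-1)>-\frac14$, so we take $\nu>\frac12$. The function $c$ comes from $V_3$.

Call a billiard trajectory $\gamma:\mathbb R\to\overline C$ *regular* if it has finitely many reflections, each transversal and on a single wall, and if its initial and final velocities lie in $-C$ and $C$. Regularity is an open condition. We write $\gamma_y$ for the trajectory that begins as $y+\tau v$. After its $\alpha$-th reflection it equals $w_\alpha(y+\tau v)$, with $w_\alpha$ orthogonal and locally constant in $(y,v)$. Let $w$ be the last $w_\alpha$.

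Let $\nu_\alpha$, $c_\alpha$ and $u_\alpha$ be the values of $\nu$, $c$ and the normal speed at the $\alpha$-th reflection. Put

$$\Theta=\pi\sum_\alpha\nu_\alpha,\qquad K(\gamma)=\sum_\alpha\frac{2c_\alpha}{u_\alpha},\qquad I(\gamma)={\rm f.p.}\!\int V(\gamma(\tau))\,d\tau .$$

The Hadamard finite part $I$ is used only when $c\equiv0$ on all walls.

Fix a regular $\gamma=\gamma_{y_0}$ and a normalized $f\in C_c^\infty$ supported sufficiently near $y_0$. Take $\psi_{\rm in}=e^{i\rho v\cdot x}f(x)$ and define $\mathcal A(\gamma,f)=\langle\psi_{\rm in}\circ w^{-1},\psi_{\rm out}\rangle$. We shall prove that, as $\rho\to\infty$,

$$e^{i\Theta}\mathcal A=1-\frac{i\log\rho}\rho\int K(\gamma_y)|f(y)|^2dy+O(\rho^{-1}).\tag{3.2}$$

If $c\equiv0$ on all walls, we shall prove further that

$$e^{i\Theta}\mathcal A=1-\frac i\rho\int I(\gamma_y)|f(y)|^2dy+o(\rho^{-1}).\tag{3.3}$$

Quantities smaller than every power of $1/\rho$ will be called negligible. We cut $\hat f$ off smoothly at momenta of size $\rho^{1/2}$. This is a negligible change, and it places the momenta of $\psi_{\rm in}$ in $-C$.

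**The trial function.** Put $t=\tau/\rho$. The free packet and its images are

$$\phi_0=e^{i\rho v\cdot x-i\rho^2v^2t/2}(e^{-ith_0}f)(x-\tau v),\qquad\phi_\alpha=e^{-i\pi(\nu_1+\dots+\nu_\alpha)}\phi_0\circ w_\alpha^{-1}.$$

By nonstationary phase, the envelope $e^{-ith_0}f$ and its derivatives are $O\big((\rho(1+|\tau|))^{-n}\big)$, for every $n$, at distances at least ${\rm const}\,(1+|\tau|)$ from ${\rm supp}f$.

Around each reflection time choose a short fixed window in $\tau$, during which $\gamma$ stays away from the other walls. Take ${\rm supp}f$ so small that each $\gamma_y$ with $y\in{\rm supp}f$ reflects in the middle half of each window.

Outside the windows, let $\Psi$ be the appropriate $\phi_\alpha$, cut off smoothly to a tube of radius $\eta(1+|\tau|)$ about $\gamma(\tau)$. For small $\eta$ this tube lies in $C$, and $V=O((1+|\tau|)^{-2})$ on it. We take the radius of ${\rm supp}f$ much smaller than $\eta$.

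In the $\alpha$-th window write $\nu=\nu_\alpha$, $u=u_\alpha$ and $\phi_{\alpha-1}=\int e^{-iks}F(t,k,x')\,dk$. The function $F$ is supported in $|k-\rho u|\le\rho^{1/2}$ and decreases rapidly in $k-\rho u$, uniformly in $\rho$. Define

$$\xi=\int\mathcal J(ks)F\,dk,\qquad\mathcal J(z)=\sqrt{2\pi z}\,e^{-i\pi\nu/2}J_{\nu-1/2}(z).$$

This is an exact solution of the Schrödinger equation with potential $\nu(\nu-1)/2s^2$. For bounded $z$, both $\mathcal J$ and $z\mathcal J'$ are $O(z^\nu)$. For $z$ bounded away from zero, Hankel's expansion, which may be differentiated, gives

$$\mathcal J=e^{-iz}\overline{A(z)}+e^{-i\pi\nu}e^{iz}A(z),\qquad A(z)=1+\frac{i\nu(\nu-1)}{2z}+O(z^{-2}).$$

Expanding about $k=\rho u$, we obtain

$$\xi=\begin{cases}\mathcal J(\rho us)\,\phi_{\alpha-1}|_{s=0}+O\big(\rho^{-1}(\rho s)^\nu\big),&s\le1/\rho,\\[3pt]\overline{A(\rho us)}\,\phi_{\alpha-1}+A(\rho us)\,\phi_\alpha+O(\rho^{-2}s^{-1}),&s\ge1/\rho.\end{cases}\tag{3.4}$$

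In the window, let $\Psi$ be $\xi$ times fixed cutoffs in $x'$ and in $s$. These equal $1$ near the region swept by the $\gamma_y$, and their product vanishes near the other walls. Where the cutoffs vary, $\xi$ and $\nabla\xi$ are negligible. For $x'$ this holds because $\xi$ is obtained from $\phi_{\alpha-1}$ by an operation in $s$ alone. For $s$ it follows by continuing the expansion of $A(ks)$ about $k=\rho u$ to arbitrary order.

Since $\nu>\frac12$, we have $\Psi\in H_0^1(C)$ and $\Psi/s\in L^2$. Hence $\Psi$ lies in the domain of $h$.

**The error.** Let $W=V$ outside the windows and $W=V-\nu(\nu-1)/2s^2$ inside them. Then $(i\partial_t-h)\Psi=-W\Psi$, up to terms whose norms have negligible time integral.

At the two ends of a window $\Psi$ jumps. At those times the packet is away from the wall, so (3.4) shows that each jump is

$$[\Psi]=-\frac{i\nu(\nu-1)}{2\rho us}\,\phi+O_{L^2}(\rho^{-3/2}),\tag{3.5}$$

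where $\phi$ is the cut-off free packet at that end.

Let $\psi(t)$ be the exact solution with asymptote $\psi_{\rm in}$. Put $\varepsilon=\int\|W\Psi\|dt+\sum\|[\Psi]\|$. Duhamel's formula gives $\|\psi-\Psi\|\le\varepsilon$, up to negligible terms. Now integrate the derivative of $\langle\Psi,\psi\rangle$ over all times, and replace $\psi$ by $\Psi$ in the result. This gives a time dependent form of Kohn's variational identity [16]:

$$e^{i\Theta}\mathcal A=1-i\int\langle\Psi,W\Psi\rangle dt+\sum\langle[\Psi],\Psi\rangle+O(\varepsilon^2).\tag{3.6}$$

**Evaluation.** By (3.4), $\|\Psi/s\|^2=O(\rho)$ in a window. A window lasts a time $O(1/\rho)$, so $\varepsilon^2=O(1/\rho)$. All other corrections in (3.6) are also $O(1/\rho)$, except the one containing $c/s$.

In $\langle\Psi,(c/s)\Psi\rangle$, the region $s\le1/\rho$ contributes $O(1)$. For $s\ge1/\rho$ we have $\xi=\phi_{\alpha-1}+\phi_\alpha+O(1/\rho s)$, and the last term again contributes $O(1)$. So does the cross term, by integration by parts against $e^{2i\rho us}$. The two diagonal terms give

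$$2\log\rho\int c(x')\,|f(w_{\alpha-1}^{-1}x'-\tau v)|^2dx'+O(1).$$

We integrate with $dt=d\tau/\rho$ and substitute $y=w_{\alpha-1}^{-1}x'-\tau v$, for which $dy=u\,dx'd\tau$. This proves (3.2).

If $c\equiv0$, then $W$ is bounded in the windows and $\varepsilon=O(1/\rho)$. Dominated convergence, with the Riemann–Lebesgue lemma for the cross terms, gives

$$\rho\int\langle\Psi,W\Psi\rangle dt\to\iint W(\gamma_y(\tau))|f(y)|^2d\tau\,dy .$$

The finite part of $\int\nu(\nu-1)\,d\tau/2s^2$ over a window is $-\frac{\nu(\nu-1)}{2u}(s_-^{-1}+s_+^{-1})$, where $s_\pm$ are the values of $s$ at its ends. By (3.5), the two jumps contribute $-i/\rho$ times the $|f|^2$ average of this number, up to $o(1/\rho)$. This proves (3.3).

## 4. Extended models with nondiffractive scattering

**Form of the scattering matrix.** Suppose that $C$ is nondiffractive. We first show that the phase shift is automatically independent of momentum. The argument is in the spirit of Arendt's work on intertwiners of heat semigroups [17].

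By assumption, $\Gamma\chi=S\chi S^{-1}$ is a multiplication operator for every $\chi\in L^\infty(\Omega)$. This algebra is maximal abelian, so $\Gamma$ is an automorphism of it. Also, $S$ preserves the quadratic form $Q$ of $B^2$ and its domain $H_0^1(\Omega)$.

If $\chi$ is real and Lipschitz, then $\Gamma\chi$ multiplies $H_0^1$ into itself, so $\Gamma\chi\in H^1_{\rm loc}$. Apply the identity

$$Q(\chi\varphi,\chi\varphi)-{\rm Re}\,Q(\chi^2\varphi,\varphi)=\int|\nabla\chi|^2|\varphi|^2$$

to the pairs $(\Gamma\chi,\varphi)$ and $(\chi,S^{-1}\varphi)$, with $\varphi\in C_c^\infty(\Omega)$. The left sides agree, and so $\|\nabla\Gamma\chi\|_\infty\le\|\nabla\chi\|_\infty$. The same holds for $\Gamma^{-1}$.

Since $\Omega$ is convex, $\Gamma$ is thus an automorphism of $C(\overline\Omega)$ that preserves Lipschitz constants. It is therefore induced by an isometry of $\overline\Omega$, which extends to an orthogonal map $R$. It follows that $SY$ equals $Y\circ R^{-1}$ times a fixed function of modulus one. Taking for $Y$ the positive ground state of $B$ shows that this function is constant:

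$$SY=e^{-i\theta}\,Y\circ R^{-1}.\tag{4.1}$$

Thus $\psi_{\rm out}=e^{-i\theta}\psi_{\rm in}\circ(-R)^{-1}$. By (3.2), $|\mathcal A|\to1$, which forces $wv=-Rv$. Varying $v$ gives $w=-R$, and then $\mathcal A=e^{-i\theta}$ up to negligible terms. As $f$ is arbitrary, every regular trajectory satisfies

$$w=-R,\qquad K=0,\qquad\text{and }\ I=0\ \text{ provided }c\equiv0.\tag{4.2}$$

**The masses.** This step concerns only the billiard, and is of the kind found in [10]. Let $y$ lie on exactly two walls, which meet at angle $\ell$.

A billiard trajectory in a convex polyhedral cone has finitely many reflections [18]. Unfolding then shows that the half-trajectory leaving $y$ with velocity $v_0$ is regular, unless $v_0$ lies in a countable union of hyperplanes.

Let $v_0$ have polar angle $\vartheta\in(0,\ell)$ in the plane transverse to the two walls. Displace the trajectory that arrives at $y$ with velocity $-v_0$ slightly to either side. The displaced trajectories leave the vicinity of $y$ with velocities $v_\pm$, whose polar angles are $\vartheta\pm\pi$ folded into $[0,\ell]$. For almost every $v_0$, the half-trajectories from $y$ with velocities $v_0$, $v_+$ and $v_-$ are all regular.

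Both displaced trajectories have $w=-R$. Letting the displacement tend to zero, we see that the half-trajectories with velocities $v_\pm$ end on the same parametrized line. Running them backwards gives $v_+=v_-$. Hence $\vartheta+\pi\equiv\pm(\vartheta-\pi)$ modulo $2\ell$. The lower sign is impossible for $0<\vartheta<\ell$, so $\pi/\ell$ is an integer.

For consecutive particles $j,k,l$, with $k$ in the middle,

$$\tan^2\ell=\frac{m_k(m_j+m_k+m_l)}{m_jm_l}.\tag{4.3}$$

The three choices of the middle particle give three acute angles with sum $\pi$. Under (a) each is at most $\pi/3$, so all equal $\pi/3$. By (4.3) the masses are equal. From now on we scale them to $1$.

**The singular three-body terms.** For equal masses, a regular trajectory is the decreasing rearrangement of $N$ generic lines $y_j+\tau v_j$. By translation invariance we need not fix their centre of mass. On the wall $x_n=x_{n+1}$, eq. (2.3) gives

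$$\sqrt2\,c=\sum_{l\ne n,n+1}\frac{\beta_{nl}}{|x_n-x_l|},\qquad\beta_{nl}=\begin{cases}b_{n,n+1,l},&l>n+1,\\ b'_{l,n,n+1},&l<n.\end{cases}$$

When lines $j$ and $k$ cross, their relative speed times their distance from line $l$ is $|D_{jkl}|$, where

$$D_{jkl}=(y_j-y_l)(v_j-v_k)-(y_j-y_k)(v_j-v_l).$$

This absolute value is symmetric in the three lines. Therefore

$$K=2\sum_{j<k<l}\frac{\Sigma_{jkl}}{|D_{jkl}|}.$$

Here $\Sigma_{jkl}$ is a sum of three coefficients $\beta$, one for each crossing in the triple, indexed by the ranks of the three lines at that moment.

The $D_{jkl}$ are pairwise nonproportional irreducible polynomials, so their reciprocals are linearly independent on every open set. Hence $K\equiv0$ forces $\Sigma_{jkl}=0$ for every triple in every generic arrangement.

First let the three lines occupy the ranks $n,n+1,n+2$ throughout their crossings. The two possible orders of crossing give

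$$2\beta_{n,n+2}+\beta_{n+1,n}=0=\beta_{n,n+2}+2\beta_{n+1,n}.$$

So $\beta$ vanishes whenever the third particle is adjacent to the colliding pair.

For general $(n,l)$, take three lines whose first crossing has the third line on the required side. At that moment, position the other lines so that the crossing pair has ranks $n,n+1$ and the third line has rank $l$. Give the other lines such large slopes that they lie above all three at the two later crossings. Those two crossings contribute zero, so $\beta_{nl}=0$.

We have proved: *for equal masses, $K\equiv0$ implies $c\equiv0$ on all walls.*

**The remaining couplings.** We now prove by induction on $N$: *for equal masses, $c\equiv0$ and $I\equiv0$ imply $V=a\sum_{j<k}x_{jk}^{-2}$.* The case $N=2$ is trivial.

Let $V'$ and $V''$ consist of the terms of $V$ not involving particle $N$ and particle $1$ respectively. Regard both as functions of $N-1$ ordered coordinates. Take a regular $(N-1)$-particle trajectory $\zeta(\tau)$ and a time $\tau_*$ at which it has no collision. Add the line $M(\tau-\tau_*)$, with $M$ large.

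The new line crosses all the others within an interval $|\tau-\tau_*|<T/M$, where $T$ is fixed and large. Rescaling time by $M$ shows that this interval contributes $O(1/M)$ to $I$. Before the interval the fast particle has rank $N$, and after it rank $1$. Its distance from the others is then at least ${\rm const}\cdot M|\tau-\tau_*|$.

Because $c\equiv0$, a term involving the fast particle contains $1/\zeta_{jk}$ only if $k\ge j+2$. In that case $1/\zeta_{jk}=O((1+|\tau|)^{-1})$. So the terms involving the fast particle contribute $O(M^{-1}\log M)$. Letting $M\to\infty$, we find

$${\rm f.p.}\!\int_{-\infty}^{\tau_*}V'(\zeta)\,d\tau+{\rm f.p.}\!\int_{\tau_*}^{\infty}V''(\zeta)\,d\tau=0 .$$

Differentiation in $\tau_*$ gives $V'=V''$. The equation then says that $I\equiv0$ for $V'$. By induction, $V'=V''=a\sum\zeta_{jk}^{-2}$.

The potential $a\sum x_{jk}^{-2}$ has $I\equiv0$, since ${\rm f.p.}\int_{\mathbb R}\tau^{-2}d\tau=0$. Hence $I\equiv0$ also for the remainder

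$$U=V-a\sum_{j<k}x_{jk}^{-2}=\frac{a'}{x_{1N}^2}+\frac1{x_{1N}}\sum_{k=2}^{N-1}\Big(\frac{b_{1kN}}{x_{1k}}+\frac{b'_{1kN}}{x_{kN}}\Big).$$

On the same trajectories, the integral of $U$ is

$$\frac{\log M}M\sum_{k=2}^{N-1}\Big(\frac{b_{1kN}}{\zeta_{1k}(\tau_*)}+\frac{b'_{1kN}}{\zeta_{k-1,N-1}(\tau_*)}\Big)+O(M^{-1}).$$

The sum must vanish identically. Only the denominator $\zeta_{1,N-1}$ occurs twice in it. Therefore

$$U=\frac{a'}{x_{1N}^2}+\frac b{x_{1N}}\Big(\frac1{x_{1,N-1}}-\frac1{x_{2N}}\Big).$$

Let $\tilde U$ be the permutation symmetric extension of $U|_C$. By homogeneity,

$$\int\tilde U(y+\tau v)\,d\tau=\int_{-\pi/2}^{\pi/2}\tilde U(y\cos\vartheta+v\sin\vartheta)\,d\vartheta .$$

Rotating the pair $(y,v)$ shifts the limits of integration. Differentiating with respect to this rotation gives $\tilde U(v)=\tilde U(-v)$, that is, $U\circ R_0=U$. The term with $b$ is odd under $R_0$, so $b=0$. The remaining term has a fixed sign and zero integral, so $a'=0$. This completes the induction.

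With (4.2), the two italic statements prove (a)⇒(c), the bound $\nu>\frac12$ coming from stability. Once the masses were equal we used only one sector, so the last assertion of the main result is also proved.

## 5. Extended models with exclusion statistics

Assume (b). Comparison of (1.2) with (2.6) gives, in each sector,

$${\rm Tr}\,z^\Lambda=z^{\nu N_2}\prod_{j=3}^N(1-z^j)^{-1},\tag{5.1}$$

where $\nu$ may depend on the sector.

The number of eigenvalues of $\Lambda$ below $\lambda$ is asymptotic to $C_d|\Omega|\lambda^{d-1}$, with Weyl's constant $C_d$. The lower bound follows by imposing Dirichlet conditions on compact subdomains, where $V$ is bounded. For the upper bound, split off a thin boundary layer by a smooth quadratic partition of unity. On that layer $B^2\ge-2\epsilon_0\nabla_\Omega^2$, so its contribution is at most proportional to its volume.

By (5.1), all sectors therefore have the same solid angle. Those with $x_j>x_k>x_l$ are one sixth of the total, and they fill a wedge with the angle $\ell$ of (4.3). Hence $\ell=\pi/3$ for every ordered triple, and the masses are equal. In particular $w=-R_0$ for every regular trajectory.

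Eq. (5.1) also shows that $S^2=e^{-2\pi i\nu N_2}$. Put $\varphi=\hat\psi_{\rm in}(-\,\cdot\,)$. By unitarity,

$$\mathcal A(\gamma,f)=\langle\varphi\circ R_0,S\varphi\rangle=e^{-2\pi i\nu N_2}\langle S(\varphi\circ R_0),\varphi\rangle=e^{-2\pi i\nu N_2}\,\overline{\mathcal A(R_0\gamma,f\circ R_0)}.\tag{5.2}$$

Inserting (3.2) gives $K(\gamma)+K(R_0\gamma)=0$. In other words, $K\equiv0$ for the potential $V+V\circ R_0$. By Sec. 4, its three-body part has no pole on the walls of the sector.

Since $V$ is even, $V\circ R_0=V\circ\sigma$, where $\sigma$ is the permutation that reverses the order of the sector. As the sector varies, $\sigma$ runs over a whole conjugacy class of $S_N$.

Fix $\sigma$. Any pair $\{j,k\}$ with $k\ne\sigma(j)$ is adjacent in some ordering reversed by $\sigma$, and every triple contains at least two such pairs. The three residues of a term of (2.3) are proportional to $b$, $b'$ and $b-b'$, so the term vanishes if two of them do. Consequently

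$$V_3\circ\sigma=-V_3\quad\text{for every }\sigma\text{ in the class.}\tag{5.3}$$

For $N=4$ the class has three elements, whose product is the identity. So $V_3=0$.

For $N\ne4$, the products of an even number of these $\sigma$ form a nontrivial normal subgroup of $S_N$, which contains all 3-cycles. By (5.3), the term of $V_3$ belonging to any triple is invariant under cyclic permutations of that triple. Its cyclic average is zero by (2.2). So again $V_3=0$.

We may now insert (3.3) into (5.2). This gives $I\equiv0$ for $V+V\circ\sigma$. By Sec. 4, the number $a_{jk}+a_{\sigma(j)\sigma(k)}$ is the same for all pairs.

Choose a $\sigma$ that interchanges a pair with the largest coupling $a_{\max}$. The common value is then $2a_{\max}$, so every $a_{jk}$ equals $a_{\max}$. This proves (b)⇒(c) and completes the proof of the main result.

## 6. Conclusion

Among the stable models (1.3), exchange statistics in all orderings and exclusion statistics in all orderings are the same property, and their parameters agree. The PT invariant interaction changes the contact exponents but cannot separate the two parameters.

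For unit masses and $\kappa=0$, the models with this property can be listed. By (2.1) and (2.2), $V_3=0$ means that

$$\delta_{jk}\delta_{jl}=\delta_{jk}\delta_{kl}=\delta_{jl}\delta_{kl}$$

for each triple. So in each triple the three $\delta$'s are equal, or at most one is nonzero. The particles therefore split into groups, with $\delta_{jk}$ constant inside each group and zero between groups. The pair couplings must be

$$g_{jk}=\nu(\nu-1)-\delta_{jk}(\delta_{jk}+1).$$

The contact exponents $\nu+\delta_{jk}$ can vary from pair to pair, while both statistics are governed by the single number $\nu$. The model of [5] is the case of one group.

The result also applies to known Hermitian models. The properly truncated models of [9], with $V\ne0$, diffract whenever they are stable. Integrable deformations with unequal positive masses [19], taken with impenetrable walls, fail both (a) and (b) whenever they are stable.

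For unequal masses, one nondiffractive sector does not suffice, as the hard-core Coxeter sectors of [11] show. We have not classified the individual nondiffractive sectors in that case. Our proof also does not cover potentials that violate (2.4), other boundary conditions, or nonsymmetric $\delta_{jk}$.
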